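\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
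\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\an}{{\rm an}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\pr}{{\rm pr}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The definable Grauert theorem]{The definable Grauert theorem fails in every o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Kerz showed that, in o-minimal expansions of $\R_\an$, projective direct images of definable coherent sheaves need not be coherent. We prove that coherence fails for $\PP^1\times\A^2\to\A^2$ in every o-minimal structure. Over curves, where their examples live, it holds in $\R_\alg$ and $\R_{\exp}$. More generally, we determine the projective morphisms of quasi-projective schemes for which coherence fails in every o-minimal structure, and those for which it holds in every o-minimal structure.
\end{abstract}

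\maketitle

\section{Introduction}\label{sec:intro}

The definable complex geometry of Peterzil and Starchenko~\cite{PS09} was equipped with a theory of coherent sheaves by Bakker, Brunebarbe and Tsimerman~\cite{BBT23}. This theory works in any o-minimal expansion of the real field. It includes the coherence of direct images under finite morphisms.

Esnault and Kerz~\cite[Thm.~1.1]{EK26} discovered that coherence can fail for smooth projective morphisms if the structure expands $\R_\an$. Their examples are semialgebraic line bundles on $Y\times\G_m\to\G_m$, where $Y$ is smooth and projective with $H_1(Y,\mathbb Q)\neq0$. They suggest in \cite[Rem.~1.2]{EK26} that their theorem may hold in all o-minimal structures. The cohomology of definable coherent sheaves on curves has since been studied by Dembner~\cite{Dem26}.

In this note we show that counterexamples exist in every o-minimal structure, but that they cannot always be found over a curve. Both statements are part of a classification.

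All schemes are quasi-projective over $\C$, and varieties are reduced and irreducible. Let $f\colon X\to S$ be a projective morphism. We say that $f$ has the \emph{Grauert property} in an o-minimal structure if $f_*\cF$ is definable coherent for every definable coherent sheaf $\cF$ on $X$. Here $f_*$ is formed on the definable sites. We attach to $f$ the Zariski closed set
\[
\Sigma=\{s\in S : \dim f^{-1}(s)>0\}
\]
and the number
\[
\delta=\max\{\dim f(X') : X'\text{ an irreducible component of }X,\ f|_{X'}\text{ not finite}\},
\]
with $\delta=0$ if $f$ is finite.

\begin{thm}\label{thm:main}
Let $f\colon X\to S$ be a projective morphism.
\begin{itemize}
\item[(a)] The Grauert property fails for $f$ in every o-minimal structure if and only if $\delta\geq2$ and $\Sigma$ is not compact.
\item[(b)] It holds for $f$ in every o-minimal structure if and only if $\delta=0$, that is, each irreducible component of $X$ is finite over $S$ or is mapped to a point.
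\end{itemize}
\end{thm}

For instance, (a) applies to $Y\times\A^2\to\A^2$ for every projective variety $Y$ of positive dimension. The next theorem explains the two conditions in (a). We say that a structure \emph{defines $\exp$ locally} if it defines the complex exponential function on a neighborhood of $0\in\C$.

\begin{thm}\label{thm:fine}
Let $f\colon X\to S$ be a projective morphism and $\cR$ an o-minimal structure.
\begin{itemize}
\item[(1)] If $\cR$ defines $\exp$ locally and $\Sigma$ is not compact, then the Grauert property fails. For reduced $X$ there is a counterexample which is an analytically trivial line bundle.
\item[(2)] If $\cR$ does not define $\exp$ locally and $\delta\geq2$, then the Grauert property fails.
\item[(3)] If $\cR$ expands $\R_\an$, then the Grauert property holds if and only if $\Sigma$ is compact.
\item[(4)] If every holomorphic germ definable in $\cR$ is algebraic, then the Grauert property holds if and only if $\delta\leq1$.
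\end{itemize}
\end{thm}

The hypothesis of (4) holds for $\R_\alg$. It also holds for $\R_{\exp}$, in which definable holomorphic germs are semialgebraic by a theorem of Bianconi~\cite{Bia05}. So in these two structures the morphisms $Y\times\G_m\to\G_m$ of \cite{EK26} do have the Grauert property.

The sheaf which proves Theorem~\ref{thm:main}(a) depends on whether $\exp$ is locally definable. Over a base of dimension three we can avoid this case distinction.

\begin{thm}\label{thm:univ}
There is a semialgebraic coherent sheaf on $\PP^1\times\A^3$ whose direct image on $\A^3$ is not definable coherent in any o-minimal structure.
\end{thm}

\begin{rmk}
We do not know whether $\A^3$ can be replaced by $\A^2$ in Theorem~\ref{thm:univ}. For a structure which satisfies the hypothesis of neither (3) nor (4), we do not determine all morphisms with the Grauert property. Part (4) does not extend to higher direct images, see Remark~\ref{rmk:higher}.
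\end{rmk}

The idea for Theorem~\ref{thm:main}(a) is to combine two obstructions. If $\exp$ is locally definable, we glue branches of the functions $z_j^{\,i}$ near a boundary point of $X$ to a line bundle. Generators of its direct image would make $e^{i\log z_j}$ definable along a path on which $z_j\to0$, and this function oscillates. If $\exp$ is not locally definable, we use a surface which is generically finite over its image in $S$ and contains a contracted curve. Coherence would force a flat bundle on this surface to have sections near the curve, and these sections would define $\exp$.

The oscillation of non-real powers already underlies the non-algebraic definable line bundle on $\G_m$ in \cite[Sec.~3]{BBT23}. The use of local systems along the fibers comes from \cite{EK26}, as do the family of characters and the map to the Picard variety in the proof of Theorem~\ref{thm:univ}. The positive results use a d\'evissage in the style of Grothendieck, arranged so that no higher direct image occurs.

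\section{Preliminaries}

We fix an o-minimal expansion $\cR$ of the real field. Definable means definable with parameters. For the basic facts of o-minimality we refer to \cite{vdD98}, and for analytic coherent sheaves to \cite{GR84}.

\subsection{Reminder on definable coherent sheaves}\label{subsec:rem}

We regard a scheme $X$ as a definable complex analytic space. Its structure sheaf $\cO_X$ lives on the site of definable open subsets with finite coverings. We use the following results of \cite[Sec.~2]{BBT23}, see in particular Lem.~2.14, Thm.~2.21, Thm.~2.27 and Prop.~2.52 there.
\begin{itemize}
\item An $\cO_X$-module is coherent if and only if it is finitely presented. Coherent modules form an abelian category.
\item The analytification $\cF\mapsto\cF^\an$ of coherent modules is exact and faithful.
\item The direct image under a finite morphism is exact, preserves coherence and commutes with analytification of coherent modules.
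\end{itemize}
It follows that $\cF(U)\subset\cF^\an(U)$ for coherent $\cF$ and definable open $U$. Applying this to $\cF/\cG$, for a coherent subsheaf $\cG\subset\cF$, we get
\begin{equation}\label{eq:sub}
\cG(U)=\cF(U)\cap\cG^\an(U).
\end{equation}

By the definable Chow theorem \cite[Cor.~4.5]{PS09}, closed definable analytic subsets of $X$ are algebraic. This applies to $\supp\cF$. On a variety it also applies to the locus where a presentation matrix of $\cF$ drops rank, so $\cF$ is locally free on a dense Zariski open subset.

\begin{lem}\label{lem:noeth}
Let $\cF$ be definable coherent on $X$.
\begin{itemize}
\item[(i)] If an algebraic ideal sheaf $\cI$ vanishes on $\supp\cF$, then $\cI^k\cF=0$ for some $k$.
\item[(ii)] If $a$ is a section of an algebraic line bundle, then the kernels $\cK_k\subset\cF$ of multiplication by $a^k$ stabilize.
\end{itemize}
\end{lem}

\begin{proof}
Multiplication by $a$ locally embeds $\cK_{k+2}/\cK_{k+1}$ into $\cK_{k+1}/\cK_k$. So the supports of $\cI^k\cF$, and those of $\cK_{k+1}/\cK_k$, form decreasing chains of algebraic sets. Both chains have empty intersection, by the analytic Nullstellensatz and since analytic stalks are noetherian. Hence they are eventually empty.
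\end{proof}

We shall construct bundles as follows. Let $(W_\alpha)$ be a finite definable open covering of a reduced scheme $X$. Let $\Phi_\alpha$ be invertible holomorphic matrices on $W_\alpha$ such that the entries of all $\Phi_\alpha\Phi_\beta^{-1}$ are sections of $\cO_X$. We write $\cO(\Phi)$ for the sheaf of holomorphic vectors $h$ such that the entries of all $\Phi_\alpha h$ are sections of $\cO_X$. This is a definable vector bundle with trivial analytification.

\subsection{Finite morphisms}

\begin{lem}\label{lem:descent}
Let $\nu\colon S\to S'$ be finite, let $U'\subset S'$ be definable open and let $\cN$ be an $\cO$-module on $U=\nu^{-1}(U')$. If $\nu_*\cN$ is coherent, then so is $\cN$.
\end{lem}

\begin{proof}
We first prove a variant of \cite[Prop.~2.4]{BBT23}: every definable open $V\subset U$ is a finite union of sets which are open and closed in the preimage of a definable open subset of $U'$. By definable triviality \cite[Ch.~9]{vdD98}, $V$ is a finite union of definable sets $A$ which are open and closed in $\nu^{-1}(\nu(A))$. Put $A'=\nu^{-1}(\nu(A))\setminus A$. For a semialgebraic metric $d$, with $d(x,\emptyset)=\infty$, the sets
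\[
W=\{x\in V: d(x,A)<d(x,A')\},\qquad W'=\{x\in U: d(x,A')<d(x,A)\}
\]
are disjoint open neighborhoods of $A$ and $A'$. Then $V'=U'\setminus\nu(U\setminus(W\cup W'))$ is open, and $W\cap\nu^{-1}(V')$ is open and closed in $\nu^{-1}(V')$. It contains $A$ and lies in $V$, as required.

Thus any section of $\cN$ is locally the restriction of a section of $\nu_*\cN$, obtained by extension by zero. After passing to a finite covering of $U'$, choose finitely many generators of $\nu_*\cN$. They then define a surjection $\cO_U^q\to\cN$. Its kernel has the coherent direct image $\ker(\nu_*\cO_U^q\to\nu_*\cN)$, so it is of finite type by the same argument.
\end{proof}

\begin{lem}\label{lem:generate}
Let $g\colon T\to S$ be a morphism which is finite over a Zariski open set $S_1$, and let $\cV$ be definable coherent on $T$. Sections which generate $g_*\cV$ on a definable open set $U$ generate $\cV_x$ for every $x\in g^{-1}(U\cap S_1)$.
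\end{lem}

\begin{proof}
For $s\in S_1$ we have $(g_*\cV)_s=\bigoplus_{g(x)=s}\cV_x$.
\end{proof}

\subsection{Definability of holomorphic functions}\label{subsec:hol}

A continuous function on a definable set is definable if it is so on a dense definable subset. A function is also definable if its graph is open and closed in a definable set. If $\exp$ is definable near one point of $\C$, then by its functional equation it is definable on every disc.

\begin{lem}\label{lem:def}
Let $h$ be holomorphic on a definable open set $W\subset\C^n$.
\begin{itemize}
\item[(i)] If the germs of $h$ are algebraic, then $h$ is definable.
\item[(ii)] If $\cR$ defines $\exp$ locally, $h$ is bounded and $e^h$ is definable, then $e^{ih}$ is definable.
\end{itemize}
\end{lem}

\begin{proof}
In (i) we may assume that $W$ is connected, so that $h$ satisfies an irreducible polynomial equation. Away from the zeros of the leading coefficient and of the discriminant, the graph of $h$ is open and closed in the set of solutions over $W$. In (ii), if $|h|<c$, the graph of $h$ is open and closed in the definable set $\{(x,w): |w|<c,\ e^w=e^{h(x)}\}$. So $h$ is definable, and hence so is $e^{ih}$.
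\end{proof}

The rest of this subsection is needed only for the case $\delta=1$ of Theorem~\ref{thm:main}(b). For a family $\mathcal A$ of holomorphic functions, let $\R_{\mathcal A}$ be the reduct of $\R_\an$ generated by their restrictions to rational boxes which are relatively compact in their domains. We use two results.
\begin{itemize}
\item A holomorphic function which is definable in $\R_{\mathcal A}$ has, at some point of its domain, a germ obtained from germs of members of $\mathcal A$ and of polynomials by finitely many compositions, partial derivatives, Schwarz reflections and extractions of implicit functions. This is Wilkie's theorem on generic points \cite[Thm.~1.10]{Wil08}, with the parameters adjoined as constant functions. See also \cite[Sec.~1--2]{JKLS19}.
\item For $W\subset\C^n$ open, the \emph{strongly transcendental} functions are dense among the holomorphic functions on $W$ \cite[Def.~3.1, Prop.~3.2]{JKLS19}. For such a function $\psi$, any $l$ distinct points and any $k$, consider the Taylor coefficients of $\psi$ of order at most $k$ at these points together with their complex conjugates. The transcendence degree of this tuple over $\mathbb Q$ is at least its length minus $2nl$. The notion goes back to Le Gal~\cite{LG10}.
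\end{itemize}

\begin{lem}\label{lem:generic}
Let $\psi$ be strongly transcendental on $W\subset\C^n$ and let $A\subset W$ be open. Then $\psi$ is not definable in $\R_{\{\psi|_A\}}$ on any non-empty open set disjoint from $A$.
\end{lem}

\begin{proof}
Otherwise Wilkie's theorem applies at a point $x\notin A$. For each of the four operations, the Taylor coefficients of the result lie in the field generated by those of the input, their conjugates and finitely many constants. So all Taylor coefficients of $\psi$ at $x$ lie in a field generated by finitely many constants, say $c$ of them, and by the Taylor coefficients of $\psi$ at distinct points $y_1,\dots,y_l\in A$ and their conjugates. Choose more than $c+2n(l+1)$ coefficients at $x$. Take $k$ so large that these, and the coefficients at the $y_j$ needed to express them, have order at most $k$. This contradicts strong transcendence at $x,y_1,\dots,y_l$.
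\end{proof}

\section{The Constructions}\label{sec:const}

In this section $f\colon X\to S$ is projective, and we fix a locally closed embedding $X\subset\PP^N$.

\subsection{A line bundle which oscillates at the boundary}

\begin{prop}\label{prop:exp}
Assume that $\cR$ defines $\exp$ locally, that $X$ is reduced and that $\Sigma$ is not compact. Then there is an analytically trivial definable line bundle $\cL$ on $X$ such that $f_*\cL$ is not of finite type.
\end{prop}

\begin{proof}
Let $Z\subset X$ be the Zariski closed set of points which are not isolated in their fiber. As $f(Z)=\Sigma$, it is not compact. So its closure in $\PP^N$ contains a point $p\notin X$. Choose affine coordinates $z_1,\dots,z_N$ centered at $p$ and put $\|z\|=\max|z_j|$. Cover $\PP^N\setminus\{p\}$ by $W_0=\PP^N\setminus\{\|z\|\leq1\}$ and the sets
\[
W_{j,k}=\{\|z\|<2,\ \ 2|z_j|>\|z\|,\ \ \mathrm{Re}(i^kz_j)>0\},\qquad 1\leq j\leq N,\quad 0\leq k\leq3 .
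\]
Put $\ell_0=0$, and let $\ell_{j,k}=\log z_j$ for a branch of the logarithm on the relevant half plane. On each overlap, $\ell_\alpha-\ell_\beta$ is bounded and its exponential is a rational function. By Lemma~\ref{lem:def}(ii), the functions $\Phi_\alpha=e^{-i\ell_\alpha}$ define a line bundle $\cL=\cO(\Phi)$ on $X$.

All $\ell_\alpha$ are bounded outside any neighborhood of $p$. By the same lemma and the properness of $f$, the constant function $1$ is a section of $f_*\cL$ over every relatively compact definable open subset of $S$.

By curve selection there is a continuous definable path $x(t)\in Z$, for small $t>0$, with $x(t)\to p$ as $t\to0$. The connected component of the fiber of $f$ through $x(t)$ is projective of positive dimension, so it meets the hyperplane at infinity. These components are the fibers of the first map in the Stein factorization of $f$, which is algebraic. Hence we can definably choose a point $y(t)\in W_0$ in the same component as $x(t)$.

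Suppose that $f_*\cL$ is of finite type. For all small $t$, the point $x(t)$ lies in one set $W_{j,k}$, and $f(x(t))$ lies in one definable open set $U$ on which $f_*\cL$ has finitely many generators. The germ of $1$ at $f(x(t))$ is a linear combination of these generators, so they do not all vanish at $x(t)$. By o-minimality, one generator $h$ satisfies $h(x(t))\neq0$ for all small $t$. As $h$ is a holomorphic function on $f^{-1}(U)$, we have $h(x(t))=h(y(t))$. Therefore
\[
e^{i\ell_{j,k}(x(t))}=\frac{(\Phi_0h)(y(t))}{(\Phi_{j,k}h)(x(t))}
\]
is a definable function of $t$. Its argument $\log|z_j(x(t))|$ is continuous and tends to $-\infty$. So its imaginary part changes sign infinitely often, which is impossible.
\end{proof}

\subsection{Flat bundles near a contracted curve}\label{subsec:flat}

Let $E=\C/(\Z+i\Z)$, with the definable structure of an algebraic curve, and let $\wp\colon E\to\PP^1$ be the Weierstrass function. Cover $E$ by finitely many simply connected semialgebraic open sets, and choose on each a branch $w_\alpha$ of the coordinate $w$ of $\C$. For a variety $T$ with a morphism $\eta\colon T\to E$, we pull these back to $T$ and put
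\begin{equation}\label{eq:V}
\cV=\cO(\Phi),\qquad \Phi_\alpha(h_0,h_1,h_2)=(e^{w_\alpha}h_0,\ h_1,\ h_2+w_\alpha h_1).
\end{equation}
The transition matrices are locally constant, so $\cV$ is definable in every structure.

\begin{prop}\label{prop:noexp}
If $\delta\geq2$ and $f$ has the Grauert property in $\cR$, then $\cR$ defines $\exp$ locally.
\end{prop}

\begin{proof}
Take $T\to X$, $C$ and $\eta$ as in Lemma~\ref{lem:surface} below. Let $g\colon T\to S$ be the composite and let $\cV$ be the bundle \eqref{eq:V}. The direct image of $\cV$ on $X$ is coherent, so $g_*\cV$ is coherent by assumption. Choose generators on a definable open neighborhood $U$ of the point $g(C)$. Let $T_U$ be the connected component of $g^{-1}(U)$ containing $C$. It is irreducible, since $T$ is normal. By Lemma~\ref{lem:generate}, there is a section of $\cV$ over $T_U$ with $h_0\neq0$, and there is one with $h_1\neq0$.

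Let $h\neq0$ be meromorphic on $T_U$, of order $k$ along $C$. Let $u$ be a rational function on $T$ of order one along $C$. The restriction of $h/u^k$ is a meromorphic function on the normalization of the compact curve $C$. It is therefore rational and lifts to a rational function on $T$. Thus there is $\rho\in\C(T)$ with
\begin{equation}\label{eq:approx}
\mathrm{ord}_C(h-\rho)>\mathrm{ord}_C(h).
\end{equation}

Apply this to the component $h_0$ of the first section. Near a general point of $C$, the function $e^wh_0/\rho$ is holomorphic and definable, and it restricts to $e^w|_C$. For the second section, repeated use of \eqref{eq:approx} gives $\rho'\in\C(T)$ such that $h_2/h_1-\rho'$ vanishes along $C$. Near a general point of $C$, the function $(h_2+wh_1)/h_1-\rho'$ is holomorphic and definable, and it restricts to $w|_C$.

So $w|_C$ and $e^w|_C$ are both definable near a general point of $C$. As $\eta|_C$ is not constant, $w|_C$ is a local coordinate there. Hence $\exp$ is definable near a point of $\C$.
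\end{proof}

\begin{lem}\label{lem:surface}
If $\delta\geq2$, there are a normal surface $T$, a finite morphism $T\to X$, an irreducible projective curve $C\subset T$ and a morphism $\eta\colon T\to E$ with the following properties: the image of $T$ in $S$ has dimension two, the image of $C$ in $S$ is a point, and $\eta|_C$ is not constant.
\end{lem}

\begin{proof}
There is a closed subvariety $T_0\subset X$ with $\dim f(T_0)\geq2$ which contains an irreducible curve $C_0$ contracted by $f$. Choose one of minimal dimension, and suppose that $\dim T_0>2$. We view $f$ as a map to a projective space. Choose a smooth point $x\in T_0\setminus C_0$ and a hyperplane in its tangent space on which $df$ has rank at least two. In large degree, some hypersurface section of $T_0$ containing $C_0$ is smooth at $x$ with this tangent space. By the implicit function theorem, all nearby members of the linear system of sections containing $C_0$ have an image of dimension at least two.

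This linear system embeds $T_0\setminus C_0$. By Bertini's theorem \cite[Thm.~6.3]{Jou83} its general member is irreducible outside $C_0$. It is then irreducible, as all its components have dimension at least two. This contradicts minimality, so $T_0$ is a surface.

Consider the finite surjection $E^N\to(\PP^1)^N\to\mathrm{Sym}^N\PP^1=\PP^N$. Let $T$ be the normalization of a component of $T_0\times_{\PP^N}E^N$ which surjects onto $T_0$, and let $C\subset T$ be an irreducible curve over $C_0$. One of the $N$ projections $T\to E$ is not constant on $C$.
\end{proof}

\begin{rmk}\label{rmk:higher}
If $\cR$ does not define $\exp$ locally and $f$ is not finite, then $R^1f_*$ does not preserve coherence. Indeed, the covering $E^N\to\PP^N$ yields a smooth projective curve $C$ with a finite map to a fiber $f^{-1}(s)$ and a non-constant map to $E$. Let $\cF$ be the direct image on $X$ of the bundle \eqref{eq:V} on $C$. The stalk $(R^1f_*\cF)_s$ is killed by the maximal ideal of $s$, so coherence would give it a finite dimension $c$. For $x\in C$, the long exact sequence for $\cV\subset\cV(kx)$ then shows that $\cV(kx)$ has at least $3k-c$ independent definable sections. These are triples in $H^0(C,\cO(kx))^3$. For large $k$ one of them has $h_0\neq0$ and one has $h_1\neq0$. The $h_j$ are rational, so $e^w$ and $w$ are locally definable on $C$, a contradiction.

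Together with Proposition~\ref{prop:exp}, this shows that if $\Sigma$ is not compact, then in no o-minimal structure do both $f_*$ and $R^1f_*$ preserve coherence.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:univ}}

We view points of $\PP^1$ as lines in $\A^2$ and put
\[
T=\{(x,v,t)\in E\times\A^2\times\G_m : v\in\wp(x)\}.
\]
This is the total space of $\wp^*\cO(-1)$ over $E\times\G_m$. The projection $g\colon T\to\A^2\times\G_m$ is finite over $\{v\neq0\}$. Let $\cL$ be the line bundle on $T$ whose sections are the holomorphic functions $\varphi(w,v,t)$ with
\[
\varphi(w+1,v,t)=\varphi(w,v,t),\qquad \varphi(w+i,v,t)=t\,\varphi(w,v,t),
\]
such that all branches $\varphi(w_\alpha(x),v,t)$ are definable. Its transition functions are locally integral powers of $t$, so it is semialgebraic.

Let $\cF$ be the direct image of $\cL$ under the finite morphism
\[
T\to\PP^1\times\A^3,\qquad (x,v,t)\mapsto(\wp(x),v,t+t^{-1}).
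\]
Its formation commutes with enlarging the structure, as one checks after analytification. So $\cF$ is semialgebraic. Suppose that its direct image on $\A^3$ is coherent in some o-minimal structure. Then $g_*\cL$ is coherent by Lemma~\ref{lem:descent}.

Hence $g_*\cL$ has finitely many generators on a definable open set $U$ which contains $\{0\}\times(0,\varepsilon)$ for some $\varepsilon>0$. Let $\Omega$ be the connected component of $\{t\in\C^\times:(0,t)\in U\}$ containing $(0,\varepsilon)$. By Lemma~\ref{lem:generate}, some generator does not vanish identically near $E\times\{0\}\times\Omega$. Its first non-zero Taylor coefficient along the zero section, say of order $k$, is a non-zero definable section $\psi$ of $\cL\otimes\wp^*\cO(k)$ on $E\times\Omega$.

The set of $t\in\Omega$ with $\psi(\cdot,t)=0$ is discrete and definable, hence finite. We shrink $\varepsilon$ to avoid it. For $0<t<\varepsilon$, let $\sigma(t)\in E$ be the sum of the $2k$ zeros of $\psi(\cdot,t)$, counted with multiplicity. The map $\sigma$ is definable. Since $\wp^*\cO(k)\cong\cO(2k[0])$, we may regard $\psi(\cdot,t)$ as a meromorphic function on $\C$ with multipliers $1$ and $t$. The quotient of odd theta functions $\theta(w-a)/\theta(w)$, with $a=\log t/(2\pi i)$, has the same multipliers. Abel's theorem therefore gives
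\[
\sigma(t)=\frac{\log t}{2\pi i}\mod \Z+i\Z .
\]
So the definable set $\sigma^{-1}(0)=e^{2\pi\Z}\cap(0,\varepsilon)$ is infinite and discrete, a contradiction. \qed

\subsection{A generic transition function}

The following proposition covers morphisms such as $\PP^1\times\PP^1\to\PP^1$, which have the Grauert property both in $\R_\alg$ and in $\R_\an$.

\begin{prop}\label{prop:generic}
If $\delta=1$, then the Grauert property fails for $f$ in some reduct of $\R_\an$.
\end{prop}

\begin{proof}
Let $Y$ be the normalization of a component of $X$ of dimension $n\geq2$ whose image is a curve. Let $Y\xrightarrow{g}S'\to S$ be the Stein factorization, so $S'$ is a smooth connected curve and $g_*\cO_Y^\an=\cO_{S'}^\an$. By Lemma~\ref{lem:descent} it suffices to find a structure and a line bundle $\cL$ on $Y$ for which $g_*\cL$ is not coherent.

Write $\B_r\subset\C^n$ for the open ball of radius $r$. Identify an open subset of $Y$ with $\B_3$ by a semialgebraic holomorphic chart, so small that $g(\B_3)\neq S'$. Choose a strongly transcendental function $\psi$ on $\B_3$ without zeros on $\overline\B_2$. We work in $\R_{\{\psi|_A\}}$, where $A=\B_3\setminus\overline\B_{1/2}$. As $\psi$ is definable on $\B_2\setminus\overline\B_1$, the functions $\Phi_0=1$ on $Y\setminus\overline\B_1$ and $\Phi_1=\psi$ on $\B_2$ define a line bundle $\cL=\cO(\Phi)$.

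Suppose that $g_*\cL$ is coherent. It has the section $1$ over the non-empty open set $S'\setminus g(\overline\B_1)$. Its support is algebraic, so it is all of $S'$. Thus over a small disc around $g(0)$ there is a section $h\circ g$, with $h\neq0$ holomorphic on the disc. No fiber of $g$ is contained in $\overline\B_1$, and $h\circ g$ is definable outside $\overline\B_1$. Hence $h$ is definable. Since $\psi\cdot(h\circ g)$ is definable near $0$, the function $\psi$ is definable on a non-empty open subset of $\B_{1/2}$. This contradicts Lemma~\ref{lem:generic}.
\end{proof}

\section{Coherence}\label{sec:coh}

This section contains the positive results and the proofs of Theorems~\ref{thm:main} and~\ref{thm:fine}.

\begin{prop}\label{prop:coh}
Let $f\colon X\to S$ be projective and let $\cF$ be definable coherent on $X$.
\begin{itemize}
\item[(A)] If $\delta=0$, then $f_*\cF$ is coherent.
\item[(B)] If $\delta\leq1$ and every definable holomorphic germ is algebraic, then $f_*\cF$ is coherent.
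\item[(C)] If $\cR$ expands $\R_\an$, then $f_*\cF$ is coherent on every relatively compact definable open subset of $S$.
\end{itemize}
\end{prop}

\subsection{D\'evissage and proof of (A)}\label{subsec:dev}

In each of the three cases, call $\cF$ \emph{good} if the conclusion holds. We use induction on $n=\dim\supp\cF$, for all morphisms satisfying the hypothesis at once. Note that $\delta$ does not increase when we pass to a closed subscheme of $X$, restrict to a Zariski open subset of $S$, or compose $f$ with a finite morphism.

\begin{claim}\label{claim:dev}
Let $\varphi\colon\cF\to\cF'$ be a morphism of definable coherent sheaves whose kernel and cokernel have supports of dimension less than $n$. If $\cF'$ is good, then so is $\cF$.
\end{claim}

\begin{proof}
Choose a section $a$ of an ample line bundle which vanishes on $\supp\ker\varphi$, but on no $n$-dimensional component of $\supp\cF$. By Lemma~\ref{lem:noeth}, after replacing $a$ by a power we have $\ker\varphi\subset\ker a=\ker a^2$ in $\cF$. Then $\ker\varphi\cap a\cF=0$, and we obtain an exact sequence
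\[
0\to\cF\to\cF'\oplus\cF/a\cF\to\mathcal Q\to0 .
\]
The sheaves $\cF/a\cF$ and $\mathcal Q$ are good by induction. The claim follows because $f_*$ is left exact.
\end{proof}

Let $\cI_j$ be the ideals of the $n$-dimensional components of $\supp\cF$. By Lemma~\ref{lem:noeth}(i), Claim~\ref{claim:dev} applies to $\cF\to\bigoplus_j\cF/\cI_j^k\cF$ for large $k$. So we may assume that $X=\supp\cF$ is irreducible, though possibly not reduced. Goodness is Zariski local on $S$, so we may take $S$ affine. We replace $S$ by the scheme-theoretic image of $f$. By Noether normalization and Lemma~\ref{lem:descent}, we may then assume that
\[
S=\A^d\quad\text{and $f$ is surjective.}
\]

If $f$ is finite, then $\cF$ is good. If $d=0$, then $f_*\cF$ is a subspace of the finite-dimensional vector space $\cF^\an(X)$, and again $\cF$ is good. This proves (A). In (B) it leaves the case $d=1$.

Put $m=n-d$, and let $s\in S$ be a point whose fiber has dimension $m$. This holds for general $s$, and for all $s$ if $d=1$. Embed $X$ as a closed subscheme of $\PP^N\times S$, and project from a linear subspace of codimension $m+1$ disjoint from this fiber. We obtain a Zariski open neighborhood $S^\circ$ of $s$ and a finite surjective morphism over $S^\circ$
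\begin{equation}\label{eq:pi}
\pi\colon f^{-1}(S^\circ)\to\PP^m\times S^\circ .
\end{equation}
We write $\pr\colon\PP^m\times S^\circ\to S^\circ$ for the projection.

\begin{claim}\label{claim:jets}
Let $\cH$ be definable coherent on $\PP^m\times S^\circ$, with $\cH^\an$ torsion-free. Assume that $\cH$ is locally free along $\{y\}\times S^\circ$ for some $y\in\PP^m$. Then there are a definable vector bundle $\cJ$ on $S^\circ$ and an injection $\pr_*\cH^\an\to\cJ^\an$ which maps $\pr_*\cH$ into $\cJ$.
\end{claim}

\begin{proof}
Let $\cI$ be the ideal of $\{y\}\times S^\circ$. Then $\cJ_k=\pr_*(\cH/\cI^k\cH)$ is a definable vector bundle. The sheaf $\pr_*\cH^\an$ is coherent by Grauert's theorem. The kernels $\cM_k$ of $\pr_*\cH^\an\to\cJ_k^\an$ decrease, and $\cM_k/\cM_{k+1}\subset\cJ_{k+1}^\an$ is torsion-free. So the $\cM_k$ stabilize as soon as their ranks do. A section of all $\cM_k$ over a ball $V$ is a section of $\cH^\an$ on $\PP^m\times V$ which vanishes near $\{y\}\times V$. It is zero, as $\cH^\an$ is torsion-free. Take $\cJ=\cJ_k$ for large $k$.
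\end{proof}

\subsection{Proof of (B)}

We have $S=\A^1$. It suffices to prove coherence on a Zariski neighborhood of a given point, and we choose \eqref{eq:pi} around this point. By Claim~\ref{claim:dev}, applied to $\pr$, it is enough to show that $\pr_*\cH$ is coherent, where $\cH$ is the double dual of $\pi_*\cF$.

The locus where $\cH$ is not locally free has codimension at least two, so it contains no fiber of $\pr$. Hence Claim~\ref{claim:jets} applies after shrinking $S^\circ$ around the given point. Cover $S^\circ$ by finitely many connected definable open sets on which $\cJ$ is trivial, and let $U$ be one of them. Then
\[
\cM:=\pr_*\cH^\an|_U\subset(\cO_U^\an)^{l}
\]
for some $l$. The sheaf $\cM$ is locally free, and sections of $\pr_*\cH$ give vectors with definable entries.

As $\cH$ is a dual, we can cover $\PP^m\times U$ by finitely many connected definable open sets $W_\alpha$, each contained in a standard chart $\C^m\times\C$, on which there are exact sequences
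\begin{equation}\label{eq:copres}
0\to\cH\to\cO^{p}\to\cO^{q}.
\end{equation}
Call a meromorphic section of $\cH^\an$ \emph{algebraic at} $x\in W_\alpha$ if its $p$ coordinates are algebraic functions near $x$. This does not depend on $\alpha$, because the coordinates for another chart are linear combinations of these over the fraction field of $\cO_x$, which consists of algebraic germs. By the identity theorem, the set of points at which a section is algebraic is open and closed in its domain. By Lemma~\ref{lem:def}(i) and \eqref{eq:sub}, a holomorphic section over a definable open set is definable if and only if it is algebraic everywhere. We call a meromorphic section of $\cM$ algebraic if the corresponding section of $\cH^\an$ is.

\begin{claim}\label{claim:poles}
If $v$ is an algebraic meromorphic section of $\cM$ over $U$, then $bv\in(\pr_*\cH)(U)$ for some non-zero polynomial $b$ on $\A^1$.
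\end{claim}

\begin{proof}
Let $\varphi$ be a coordinate of $v$ on $W_\alpha$. Its poles lie along fibers of $\pr$. If $P$ is the leading coefficient of a polynomial equation for $\varphi$, then $P\varphi$ is holomorphic. Write $P=b_\varphi P'$, where $b_\varphi$ is a polynomial on $\A^1$ and $P'$ vanishes identically on no fiber. Then $b_\varphi\varphi$ is holomorphic. Let $b$ be the product of the finitely many $b_\varphi$. By \eqref{eq:copres}, $bv$ is a holomorphic section of $\cH^\an$. It is algebraic, hence definable.
\end{proof}

For $s\in U$, let $K_s$ be the field of algebraic meromorphic germs at $s$, and let $V_s$ be the space of germs at $s$ of algebraic meromorphic sections of $\cM$. Such a germ becomes definable after clearing its pole. So $V_s$ is a $K_s$-subspace of $K_s^{l}$.

Choose $s_0$ for which $r=\dim V_{s_0}$ is maximal. After permuting the entries, $V_{s_0}$ has a basis $v_1,\dots,v_r$ whose first $r$ entries form the identity matrix. The entries are algebraic functions. After moving $s_0$ slightly, they can therefore be continued along all paths in $U\setminus D$, for a finite set $D\not\ni s_0$.

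Along such a path each $v_j$ remains a meromorphic section of $\cM$, since this is expressed by the vanishing of minors formed with a local frame of $\cM$. It also remains algebraic, since the product of $\PP^m$ with a disc is connected. So at the end point $s$ we obtain $r$ independent elements of $V_s$. By maximality of $r$ they form a basis, and it is the only basis whose first $r$ entries form the identity matrix. The continuation is thus independent of the path. The entries are then single-valued and algebraic on $U\setminus D$, so they are meromorphic on $U$.

We have found algebraic meromorphic sections $v_1,\dots,v_r$ of $\cM$ over $U$ which form a basis of every $V_s$. By Claim~\ref{claim:poles}, there is a polynomial $b\neq0$ such that all $bv_j$ are definable. They generate a free subsheaf $\cG\subset\pr_*\cH|_U$. Let $\sigma$ be a section of $\pr_*\cH$ over a definable open subset of $U$, with first $r$ entries $c_1,\dots,c_r$. The $c_j$ are definable, and $b\sigma=\sum c_j\,bv_j$. Hence $b\cdot\pr_*\cH|_U\subset\cG$, and
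\[
\pr_*\cH|_U\ \cong\ b\cdot\pr_*\cH|_U=\ker\bigl(\cG\to\pr_*(\cH/b\cH)|_U\bigr).
\]
The sheaf $\pr_*(\cH/b\cH)$ is coherent by induction. This proves (B). \qed

\subsection{Proof of (C)}

Choose \eqref{eq:pi} around a general point of $S=\A^d$. Let $a$ be a section of an ample line bundle on $X$ whose zero set is nowhere dense and contains both $f^{-1}(S\setminus S^\circ)$ and the preimage of the locus where $\pi_*\cF$ is not locally free. By Lemma~\ref{lem:noeth}(ii) and Claim~\ref{claim:dev}, we may replace $\cF$ by $\cF/\ker a^k$ for large $k$. So we may assume that $a$ is injective on $\cF$.

Now $\cF^\an$ has no non-zero local section with nowhere dense support. Indeed, at a point $x$ with $a(x)\neq0$, the germ of such a section is a torsion element of $\cF_x^\an$ over the analytic local ring at $\pi(x)$. This module is free by the choice of $a$. So the section is supported in $\{a=0\}$. It is then locally killed by a power of $a$, and hence zero. It follows that $\pi_*\cF^\an$ and $\cM=f_*\cF^\an$ are torsion-free. After shrinking $S^\circ$, Claim~\ref{claim:jets} gives an injection $\cM|_{S^\circ}\to\cJ^\an$ which maps $f_*\cF|_{S^\circ}$ into $\cJ$.

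The sheaf $\cM$ is coherent by Grauert's theorem. On a small ball around any point of $S$, choose generators $\mu_1,\dots,\mu_q$ of $\cM$ and an embedding $\iota\colon\cM\to(\cO^\an)^r$. It suffices to show that $f_*\cF$ is coherent on a smaller concentric ball $U$.

As $\cR$ expands $\R_\an$, an analytic section of a definable coherent sheaf is definable on every relatively compact definable open subset of its domain \cite[Claim~3.4]{EK26}. So the $\iota(\mu_j)$ generate a definable coherent subsheaf $\cG\subset\cO_U^r$, and the $\mu_j$ lie in $(f_*\cF)(U)$. Identifying $\cM$ with its image under $\iota$, we have inclusions of sheaves on the definable site
\[
\cG\subset f_*\cF|_U\subset\cM|_U=\cG^\an .
\]

We show that the first inclusion is an equality. Let $W\subset U$ be definable open, let $\sigma\in(f_*\cF)(W)$, and put $W^\circ=W\cap S^\circ$. Over $W^\circ$ the sheaf $\cG$ is a coherent subsheaf of $\cJ$, and $\sigma$ lies in $\cJ(W^\circ)\cap\cG^\an(W^\circ)$. By \eqref{eq:sub} it lies in $\cG(W^\circ)$. Thus the holomorphic map $\iota(\sigma)\colon W\to\C^r$ is definable on the dense subset $W^\circ$, and hence on $W$. Applying \eqref{eq:sub} to $\cG\subset\cO_U^r$, we get $\sigma\in\cG(W)$. This proves (C). \qed

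\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:fine}}

We begin with Theorem~\ref{thm:fine}. Part (1) is Proposition~\ref{prop:exp}, applied to $X_{\rm red}$. Part (2) is Proposition~\ref{prop:noexp}. The conditions in (3) and (4) are necessary by (1) and (2), respectively. The condition in (4) is sufficient by Proposition~\ref{prop:coh}(B). If $\Sigma$ is compact, we cover $S$ by a relatively compact definable open neighborhood of $\Sigma$ and by $S\setminus\Sigma$, over which $f$ is finite. So the condition in (3) is sufficient by Proposition~\ref{prop:coh}(C).

We turn to Theorem~\ref{thm:main}(a). If $\delta\geq2$ and $\Sigma$ is not compact, then every o-minimal structure falls under (1) or (2). If $\Sigma$ is compact, the Grauert property holds in $\R_\an$. If $\delta\leq1$, it holds in $\R_\alg$.

Finally we prove (b). If $\delta=0$, the Grauert property holds in every structure by Proposition~\ref{prop:coh}(A). If $\delta=1$, it fails in some structure by Proposition~\ref{prop:generic}. If $\delta\geq2$, it fails in $\R_\alg$ by (2). \qed

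\begin{thebibliography}{JKLS19}

\bibitem[BBT23]{BBT23} B.~Bakker, Y.~Brunebarbe, J.~Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. \textbf{232} (2023), 163--228.

\bibitem[Bia05]{Bia05} R.~Bianconi, \emph{Undefinability results in o-minimal expansions of the real numbers}, Ann. Pure Appl. Logic \textbf{134} (2005), 43--51.

\bibitem[Dem26]{Dem26} S.~Dembner, \emph{Complex curves in o-minimal geometry}, arXiv:2607.08052.

\bibitem[vdD98]{vdD98} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. \textbf{248}, Cambridge Univ. Press, 1998.

\bibitem[EK26]{EK26} H.~Esnault, M.~Kerz, \emph{There is no definable Grauert Direct Image Theorem}, arXiv:2601.18711.

\bibitem[GR84]{GR84} H.~Grauert, R.~Remmert, \emph{Coherent analytic sheaves}, Grundlehren Math. Wiss. \textbf{265}, Springer, 1984.

\bibitem[JKLS19]{JKLS19} G.~Jones, J.~Kirby, O.~Le Gal, T.~Servi, \emph{On local definability of holomorphic functions}, Q. J. Math. \textbf{70} (2019), 1305--1326; numbering as in arXiv:1712.07064.

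\bibitem[Jou83]{Jou83} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem[LG10]{LG10} O.~Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. \textbf{19} (2010), 479--492.

\bibitem[PS09]{PS09} Y.~Peterzil, S.~Starchenko, \emph{Complex analytic geometry and analytic-geometric categories}, J. reine angew. Math. \textbf{626} (2009), 39--74.

\bibitem[Wil08]{Wil08} A.~J.~Wilkie, \emph{Some local definability theory for holomorphic functions}, in: Model theory with applications to algebra and analysis, Vol.~1, London Math. Soc. Lecture Note Ser. \textbf{349}, Cambridge Univ. Press, 2008, 197--213.

\end{thebibliography}

\end{document}
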